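# Heavy Quark Leptoproduction and the SACOT Prescription at Twist Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete one-loop twist-four contribution to the heavy quark structure functions, for arbitrary $x$ and $Q^2/m^2$. We show that no coefficient function for an incoming heavy quark, massive or massless, can reproduce it, and we extend the SACOT prescription to include it.

## 1. Introduction

Charm leptoproduction is a major input to the determination of parton distributions (PDF's), and much of the data lie at scales $Q$ comparable to the quark mass $m$. The Run II subgroup report [1] examined the simplified ACOT (SACOT) prescription [2–4], which treats incoming heavy quarks as massless. It found numerically that at ${\cal O}(\alpha_s)$ this simplification makes no practical difference. The prescription has since been carried to NNLO [5] and to approximate N$^3$LO [6,7].

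All of this work is at leading twist. The first neglected term is of order $\Lambda^2/m^2$, where $\Lambda$ is a hadronic scale. It does not vanish at large $Q$, and for charm it is not obviously small. This is also the order at which ACOT and SACOT cease to be equivalent.

Here we calculate this term for photon exchange, at lowest order in $\alpha_s$ and with the exact mass dependence. The result, Eqs. (17)–(21), contains all two-, three- and four-gluon correlators. Every coefficient function is a divided difference of elementary functions. Section 7 draws the consequences for the heavy quark schemes.

## 2. Schemes and Power Corrections

Two situations should be distinguished.

1. If the heavy quark PDF is generated radiatively, a change in the coefficient for incoming heavy quarks is compensated by the subtraction terms. ACOT and SACOT then differ only at higher order in $\alpha_s$ [3,4].

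2. If the PDF also has an intrinsic part [8] of order $\Lambda^2/m^2$, there is no such compensation. Ball *et al.* [9] argued that the massive coefficients are then required. Hou *et al.* [10] replied that the difference is no larger than other neglected twist-four terms. They sketched the factorization of these terms but did not calculate them in full.

Several parts of the twist-four problem have been solved. The tree-level coefficients for massless quarks are classic [11]. Bartels, Bontus and Spiesberger [12] discussed the factorization of the gluonic terms without evaluating the quark loop. A recombination term in the $Q^2$ slope of $F_2$ was obtained in Ref. [13].

For heavy quarks the closest results are those of Franz, Polyakov and Goeke [14], who found the momentum fraction of intrinsic charm, and of Bartels, Golec-Biernat and Motyka [15], who found the twist expansion in the small-$x$ dipole model. The first corrections to the eikonal limit have also been studied [16]. The loop with two off-shell gluons is known [17], and it fixes the abelian two-field part of our result. To our knowledge, the multi-gluon coefficients have not been given at finite $x$ and finite $Q^2/m^2$.

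We combine three established tools: the background field form of the operator product expansion [18], light-front dynamics in an external field [19], and the gauge covariant Wigner transform and multipole expansion [20,21].

## 3. The Heavy Pair in a Gluon Field

We consider the terms proportional to the squared heavy quark charge $e_Q^2$ in
$$F_T=2xF_1,\qquad F_L=(1+4x^2M_P^2/Q^2)F_2-F_T ,$$
where $M_P$ is the target mass. At lowest order they follow from the heavy quark loop in an arbitrary gluon field, expanded about the light ray and averaged in the target state $|P\rangle$ [18]. We never use the gluon equation of motion. Light quark operators, which enter only through that equation, are therefore included.

Take $a^\pm=(a^0\pm a^3)/\sqrt2$ and $q_\perp=P_\perp=0$, with $q^+>0$. Then $S\equiv2q^+P^-=Q^2/x_N$, where $x_N$ is the Nachtmann variable. From $p^\mu=i\partial^\mu+g_sA^\mu$ we form
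$$\pi_i=p^i\ \ (i=1,2),\qquad \pi_3\equiv\eta=p^+/q^+,\qquad \varepsilon=2q^+p^- .$$
The conjugate coordinates are $X=(x^1,x^2,-q^+x^-)$ and $\tau=x^+/2q^+$. For $a,b=1,2,3$ and any color matrix $\Phi$, define
$$[\varepsilon,\pi_a]=iE_a,\quad [\pi_a,\pi_b]=iF_{ab},\quad \hat\nu\Phi=[\varepsilon,\Phi],\quad \Pi_a\Phi=-i\nabla_a\Phi=[\pi_a,\Phi],\tag{1}$$
and write $B=F_{12}$ and $K_i=F_{3i}$.

In a target with large $P^-$, transverse components scale as $\Lambda$ and plus components as $\Lambda^2$. This assigns the following orders.

| order | 0 | 1 | 2 | 3 |
|---|---|---|---|---|
| | $\hat\nu$ | $E_i,\ \Pi_i$ | $B,\ E_3,\ \Pi_3$ | $K_i$ |

The total order of an operator is its collinear twist. Odd orders do not contribute to $F_T$ or $F_L$, by rotational symmetry about the collision axis.

The dynamical two-spinor $\chi$ of the heavy quark obeys [19]
$$\varepsilon\chi=D\,\eta^{-1}D\,\chi,\qquad D=\sigma_i\pi_i+m\sigma_3 .\tag{2}$$
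Adding the photon field to $p^\mu$ gives the vertices
$$\Gamma_L=2Q,\qquad \Gamma_T=D\,\eta^{-1}\,\sigma\!\cdot\! e-\sigma\!\cdot\! e\,(1-\eta)^{-1}D .\tag{3}$$
For $\Gamma_L$ we used the polarization $\epsilon_L-q/Q$, which has only a minus component. We take $e=(1,i)/\sqrt2$. For a longitudinally polarized target, the same formulas then give the helicity dependence as well.

The photon induces a quark–hole element $\Psi e^{-iq\cdot x}$ in the one-particle density matrix. The plane wave shifts $\eta$ by $1$ and $\varepsilon$ by $-Q^2$. Equation (2) therefore implies ${\cal L}\Psi=-\Gamma$, with
$${\cal L}\Psi=Q^2\Psi+D\eta^{-1}D\,\Psi+\Psi\,D(1-\eta)^{-1}D-[\varepsilon,\Psi].\tag{4}$$

Pairs are produced at the rate $2\,{\rm Im}\,{\rm Tr}\,\Gamma^\dagger({\cal L}-i0)^{-1}\Gamma$ per unit $\tau$. In terms of the hadronic tensor, the probability per unit four-volume is $4\pi\,\epsilon^*\!\cdot W\!\cdot\epsilon$. Since $d^4x=2\,d\tau\,d^3X$ and $F_\lambda=2x\,\epsilon_\lambda^*\!\cdot W\!\cdot\epsilon_\lambda$,
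$$F_\lambda=\frac{e_Q^2\,x}{2\pi\int d^3X}\ {\rm Im}\,\langle P|\,{\rm Tr}\,\Gamma_\lambda^\dagger({\cal L}-i0)^{-1}\Gamma_\lambda\,|P\rangle .\tag{5}$$

The mass makes it possible to expand this expression directly. A pair with momentum fractions $z$ and $1-z$ can be on shell only if $z(1-z)\ge m^2/(S-Q^2)$. The endpoints, where $\eta^{-1}$ could not be expanded, thus do not contribute to the imaginary part.

## 4. From Twist Two To Twist Four

For a weight $\gamma$, with $\bar\gamma=1-\gamma$, write
$$\Psi=\int d^3r\;e^{-i\gamma\, r\cdot\pi}\,\tilde\psi(r,X)\,e^{-i\bar\gamma\, r\cdot\pi},\qquad \psi(k,X)=\int d^3r\,e^{-ir\cdot k}\,\tilde\psi .\tag{6}$$
The kernel of $\Psi$ is $\tilde\psi$ multiplied by straight Wilson lines. The map is therefore unitary, with measure $d^3X\,d^3k/(2\pi)^3$. On $\psi$ we have $r_a=i\partial/\partial k_a$, and we call $k_3=z$.

Superscripts $L$ and $R$ denote multiplication from the left and from the right. With $\Phi(s)=e^{s\,r\cdot\nabla}\Phi$, let
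$$J[c\,\Phi]=\int_0^{\gamma}ds\,c(s)\,\Phi(s)^L+\int_{-\bar\gamma}^0ds\,c(s)\,\Phi(s)^R .$$
We apply the identity
$$[O,e^{-i\gamma r\cdot\pi}]=-i\,e^{-i\gamma r\cdot\pi}\int_0^\gamma ds\;e^{isr\cdot\pi}[O,r\cdot\pi]\,e^{-isr\cdot\pi}$$
to both exponentials in Eq. (6). We take in turn $O=\varepsilon$, $\pi_a$ and $\partial/\partial r_a$, integrating by parts in the last case. This gives the exact relations
$$\begin{aligned}
[\varepsilon,\cdot\,]&=\hat\nu+J[r_bE_b],\\
\pi_a^L-\pi_a^R&=\Pi_a+J[r_bF_{ab}],\\
\gamma\pi_a^L+\bar\gamma\pi_a^R&=k_a+J[s\,r_bF_{ab}] .
\end{aligned}\tag{7}$$

From here on, dot and cross products are transverse, and
$$\bar z=1-z,\qquad w=z\bar z,\qquad \delta=\bar z-z,\qquad c_2=1-2w,\qquad c_3=1-3w .$$

To separate the center of mass motion, we start from $\gamma=\frac12$ and transform $O\to U^\dagger OU$ with $U=\exp(-\frac i2\delta\, r\cdot\Pi)$. In purely transverse terms this replaces $\gamma$ by $\bar z$. In addition,
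$$r_3\to r_3-r\cdot\Pi,\qquad \Pi_3\to\Pi_3+\tfrac\delta2\, r\cdot(K^L-K^R)+\dots$$

Third-order terms will be needed only on a color singlet that is independent of $X$. On such a state $\Phi^L=\Phi^R$. With this understood, Eq. (7) becomes
$$\begin{aligned}
\pi_i^L&=k_i+z\Pi_i+J[(s+z)\,r_jF_{ij}]-\tfrac12r_3K_i,\\
\pi_i^R&=k_i-\bar z\Pi_i+J[(s-\bar z)\,r_jF_{ij}]+\tfrac12r_3K_i,\\
\eta^{L,R}&=z\pm\tfrac12(\Pi_3+r\cdot K),\\
[\varepsilon,\cdot\,]&=\hat\nu+J[r\cdot E]+r_3\,{\sf E}_3+\tfrac\delta2(r\cdot\nabla E_3)\,r_3 .
\end{aligned}\tag{8}$$
In $J$ we now have $\gamma=\bar z$ and a transverse $r$. We have also introduced the first of the color operators
$${\sf E}_3=\tfrac12(E_3^L+E_3^R),\qquad {\sf E}_i=\bar zE_i^L+zE_i^R,\qquad {\sf X}_{ij}=\bar z^2(\nabla_iE_j)^L-z^2(\nabla_iE_j)^R .$$

We insert Eq. (8) into Eq. (4). Let $D_0=\sigma\cdot k+m\sigma_3$ and $\ell=r\times k$. Using $D^2=\pi_i\pi_i+m^2-\sigma_3B$, $[r_3,z]=i$ and $[r_i,D_0]=i\sigma_i$, we find
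$${\cal L}=\Delta-\hat\nu+V_1+V_2+V_3+\dots,\qquad \Delta=Q^2+M^2,\qquad M^2=\frac{k^2+m^2}{w}.$$
The first two perturbations are $V_1=-r\cdot{\sf E}$ and
$$V_2=\Pi_i\Pi_i-\frac{c_2M^2}{2w}\Pi_3-r_3{\sf E}_3-\frac12r_ir_j{\sf X}_{ij}-\frac{\bar z\ell+\sigma_3^L}{z}B^L+\frac{z\ell-\sigma_3^R}{\bar z}B^R .\tag{9}$$
On a constant singlet $\psi$, with $\Sigma=[\sigma\cdot K,D_0]$, the third is
$$\begin{aligned}
-V_3\psi=\Big[&\frac{c_3}6(r\cdot\nabla)^2\,r\cdot E+\frac{c_3}{3w}\{\ell,\,r\cdot\nabla B\}+i\,\nabla B\times r+\Big(\frac{\bar z}{z}\sigma_3^L-\frac z{\bar z}\sigma_3^R\Big)r\cdot\nabla B\\
&+\frac\delta2(r\cdot\nabla E_3)\,r_3+\frac\delta w(k\cdot K)\,r_3+\frac{c_2M^2}{2w}\,r\cdot K\Big]\psi-\frac i2\Big(\frac{\Sigma\psi}{z^2}-\frac{\psi\Sigma}{\bar z^2}\Big).
\end{aligned}\tag{10}$$

The vertex $\Gamma_L$ is unchanged by the map. For $\Gamma_T$, the commutator of $D$ with $\eta$ adds a third-order term $\Gamma_3$ to the free vertex $\Gamma_0$. Writing $k_\pm=k_1\pm ik_2$, and similarly for other vectors,
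$$\Gamma_0=\sqrt2\begin{pmatrix}-k_+/\bar z&m/w\\0&k_+/z\end{pmatrix},\qquad
\Gamma_3=\frac{iK_+}{\sqrt2}\begin{pmatrix}-1/\bar z^2&0\\0&1/z^2\end{pmatrix}.\tag{11}$$
For the longitudinal photon, $\Gamma_0=2Q$ and $\Gamma_3=0$.

Now expand the resolvent in Eq. (5). The outermost propagators equal $g=1/\Delta$ and have no imaginary part. The inner ones are
$$G=(\Delta-\hat\nu-i0)^{-1}.$$
Terms with no inner propagator drop out, so $V_4$ is not needed. With $\psi=g\Gamma_0$, define
$$\Omega_1=-V_1\psi,\qquad \Omega_2=(V_1GV_1-V_2)\psi,\qquad \Omega_3=\Gamma_3-V_3\psi .\tag{12}$$
The twist-two term is $\Omega_1^\dagger G\Omega_1$, and the complete twist-four term is
$$\Omega_2^\dagger G\Omega_2-\Omega_1^\dagger GV_2G\Omega_1+(\Omega_1^\dagger G\Omega_3+{\rm h.c.}).\tag{13}$$
Here and below, conjugation leaves the $i0$ in $G$ unchanged, and Im means the discontinuity divided by $2i$.

## 5. The Twist-Four Structure Functions

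The operators $V_1$, $V_2$ and $G$ do not mix the entries of the spin matrix. Each nonzero entry of $\Gamma_0$ thus defines a channel, labeled by the eigenvalues $(h,h')$ of $(\sigma_3^L,\sigma_3^R)$.

Put $\kappa=k_+/\sqrt w$ and $u=k^2/w$, so that $\Delta=Q^2+m^2/w+u$. In each channel $\Gamma_0=N(z)\,k_+^n={\cal N}\kappa^n$, and we define $\vartheta=w\,\partial_z\ln N$. The functions $\chi_\pm$ in the table are explained after Eq. (21).

| | $n$ | $(h,h')$ | ${\cal N}^2$ | $\vartheta$ | $\chi_+$ | $\chi_-$ |
|---|---|---|---|---|---|---|
| $L$ | 0 | $(1,1)$ | $4Q^2$ | 0 | 0 | 0 |
| $L$ | 0 | $(-1,-1)$ | $4Q^2$ | 0 | 0 | 0 |
| $T$ | 1 | $(1,1)$ | $2z/\bar z$ | $z$ | 0 | $z(\frac12-m^2g/w)$ |
| $T$ | 1 | $(-1,-1)$ | $2\bar z/z$ | $-\bar z$ | 0 | $\bar z(\frac12-m^2g/w)$ |
| $T$ | 0 | $(1,-1)$ | $2m^2/w^2$ | $-\delta$ | $c_3g$ | 0 |

Let a prime denote $\partial_u$, and let $d_j=j+u\partial_u$. For any transverse vector $\Phi_i$ and radial function $R(u)$,
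$$r\cdot\Phi\;\kappa^jR=\frac i{\sqrt w}\big(\Phi_-\,\kappa^{j+1}R'+\Phi_+\,\kappa^{j-1}d_jR\big),\qquad \ell\,\kappa^jR=j\,\kappa^jR .\tag{14}$$
We abbreviate
$$\alpha=-g^2,\qquad \beta=ng-ug^2,\qquad f=(\vartheta+\delta M^2g)\,g,\qquad t=\bar z^2h-z^2h' .\tag{15}$$
Since $\partial_z\Delta=-\delta M^2/w$ at fixed $k$, we have $r_3\psi=i{\cal N}\kappa^nf/w$.

By Eq. (14), the states in Eq. (12) take the form
$$\begin{aligned}
G\Omega_1&=i{\cal N}w^{-1/2}\,(\kappa^{n+1}\varphi_++\kappa^{n-1}\varphi_-),\qquad \varphi_+=\alpha GE_-,\quad\varphi_-=\beta GE_+,\\
\Omega_2&=-{\cal N}w^{-1}\,(\kappa^{n+2}A_++\kappa^nA_0+\kappa^{n-2}A_-),\\
\Omega_3&=i{\cal N}w^{-3/2}\,(\kappa^{n+1}C_++\kappa^{n-1}C_-)+\dots
\end{aligned}\tag{16}$$
The omitted parts of $\Omega_3$ are orthogonal to $\Omega_1$. Different powers of $\kappa$ are orthogonal, and $d^3k/(2\pi)^3\to w\,dz\,du/8\pi^2$. Equations (5) and (13) then give the main result:
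$$\boxed{\,F_\lambda^{(4)}=\frac{e_Q^2\,x}{16\pi^3}\,{\rm Im}\sum_{\rm channels}\int_0^1dz\,\frac{{\cal N}^2}{w}\int_0^\infty du\;\langle P|\,{\rm tr}\,(T_a+T_b+T_c)\,|P\rangle\,}\tag{17}$$
The trace is over color. The three terms correspond to those of Eq. (13):
$$\begin{aligned}
T_a&=u^{n+2}A_+^\dagger GA_++u^nA_0^\dagger GA_0+u^{n-2}A_-^\dagger GA_-,\\
T_b&=u^{n+1}\varphi_+^\dagger U_{n+1}\varphi_++u^{n-1}\varphi_-^\dagger U_{n-1}\varphi_--\tfrac12u^{n+1}\big(\varphi_+^\dagger{\sf X}_{--}\varphi_-''+{\rm h.c.}\big),\\
T_c&=u^{n+1}\varphi_+^\dagger C_++u^{n-1}\varphi_-^\dagger C_-+{\rm h.c.}
\end{aligned}\tag{18}$$

The components of $\Omega_2$ follow by applying Eq. (14) twice:
$$\begin{aligned}
A_+&={\sf E}_-\varphi_+'+\tfrac\delta2\,\alpha'\,\nabla_-E_-,\\
A_-&={\sf E}_+d_{n-1}\varphi_-+\tfrac\delta2\,(d_{n-1}\beta)\,\nabla_+E_+,\\
A_0&={\sf E}_+d_{n+1}\varphi_++{\sf E}_-\varphi_-'+\delta\,\beta'\,\nabla\!\cdot\! E-(n\delta+h\bar z+h'z)\,gB-ifE_3 .
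\end{aligned}\tag{19}$$

The operator $U_j$ is the part of $-wV_2$ that is diagonal at $\ell=j$:
$$U_j=-w\,\Pi_i\Pi_i+\tfrac12c_2M^2\Pi_3+\tfrac i2\delta M^2[{\sf E}_3,G]+\bar z(\bar zj+h)B^L-z(zj-h')B^R-{\sf X}_{ii}\,d_{j+1}\partial_u .\tag{20}$$
To obtain the commutator, we let $r_3=i\partial_z$ act half to the right and half to the left. The derivatives of the common real factors cancel, and only $\partial_zG=\delta M^2G^2/w$ remains.

Finally, with $Y_\pm=\nabla_\pm^2E_\mp+2\nabla_i\nabla_iE_\pm$, Eqs. (10) and (11) give
$$\begin{aligned}
C_+={}&-\tfrac{c_3}6\,\beta''\,Y_-+\big(\tfrac{2nc_3+1}3+t\big)\,\alpha\,\nabla_-B+\tfrac{i\delta}2f'\,\nabla_-E_3\\
&+\tfrac12\big(\delta f+c_2M^2\alpha-tg+2\chi_+\big)K_-,\\
C_-={}&-\tfrac{c_3}6\,(d_n\beta')\,Y_++\big(\tfrac{2nc_3-1}3+t\big)\,\beta\,\nabla_+B+\tfrac{i\delta}2(d_nf)\,\nabla_+E_3\\
&+\tfrac12\big(\delta uf+c_2M^2\beta+tug+2\chi_-\big)K_+ .
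\end{aligned}\tag{21}$$
In the magnetic terms we used $c_3/3+w=1/3$. The diagonal part of $\Sigma$ is $(K_-k_+-K_+k_-)\sigma_3$, and it gives the terms proportional to $tK_\mp$. The entries $\Sigma_{12}=-2mK_-$ and $\Sigma_{21}=2mK_+$, together with $\Gamma_3$, give the $\chi_\pm$ of the table.

**Correlators.** Each $G$ acts on everything to its right, according to
$$(G\Phi)(\tau)=\int\frac{d\nu\,d\tau'}{2\pi}\,\frac{e^{-i\nu(\tau-\tau')}}{\Delta-\nu-i0}\;[\tau,\tau']\,\Phi(\tau')\,[\tau',\tau].$$
Here $[\tau,\tau']$ is the light-like Wilson line, and $\xi=\nu/S$ is the momentum fraction absorbed up to that point. Equation (17) is thus a sum of convolutions with gauge invariant light-ray correlators. The derivatives in Eq. (20) can be moved onto the fields with $[\Pi_a,G]=-iG(E_a^L-E_a^R)G$.

**Closed form.** Every term in Eq. (17) has a coefficient of the form $R(z,u)\prod_j(\Delta-\nu_j-i0)^{-1}$. The factor $R$ is a polynomial in $z$, $1/w$, $u$ and $g$, and some $\nu_j$ may coincide.

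The product of propagators is the divided difference $[\nu_1,\dots,\nu_p]$ of $(\Delta-\nu-i0)^{-1}$ with respect to $\nu$. Hence
$${\rm Im}\int dz\,du\,\frac{R(z,u)}{\prod_j(\Delta-\nu_j-i0)}=\pi\,[\nu_1,\dots,\nu_p]\int_{w>w_0}dz\;R\Big(z,\,\nu-Q^2-\frac{m^2}w\Big).\tag{22}$$
Here $w_0=m^2/(\nu-Q^2)$, and the last integral is zero for $\nu<Q^2+4m^2$. Coinciding arguments produce derivatives, understood as distributions.

In the last integral $g=1/\nu$. After symmetrization in $z\leftrightarrow\bar z$, its integrand is a Laurent polynomial in $w$. With $v=\sqrt{1-4w_0}$ and $L_v=\ln\frac{1+v}{1-v}$, the integrals $I_p=\int_{w>w_0}dz\,w^{-p}$ obey
$$I_0=v,\qquad I_1=2L_v,\qquad p\,I_{p+1}=(4p-2)\,I_p+2v\,w_0^{-p}.\tag{23}$$
The recursion follows by integrating $\partial_z(\delta\, w^{-p})$. Every twist-four coefficient is therefore a divided difference of $R_1(\nu)\,v+R_2(\nu)\,L_v$, with $R_1$ and $R_2$ rational.

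As an example that we need later, the term quadratic in $E_3$ is $(e_Q^2x/16\pi^2)\,\langle{\rm tr}\,E_3\,{\cal C}_\lambda(\hat\nu)E_3\rangle$, with ${\cal C}_\lambda=\sum\int dz\,{\cal N}^2u^nf^2/w$. Setting $y=Q^2/\nu$, $\bar y=1-y$ and $\varrho=m^2/\nu$, we find
$$\begin{aligned}
{\cal C}_L&=\frac{16y^2\bar y^2}{Q^2}\,(L_v-2v),\\
{\cal C}_T&=\frac{4y^2\bar y^2v}{m^2}+\frac{4y}{Q^2}\Big\{\bar y(1-6y\bar y)\,v+2\big[y\bar y(1-2y)-\varrho(1-2y\bar y)\big]L_v\Big\}.
\end{aligned}\tag{24}$$

## 6. Tests of the Result

**Leading twist.** The gluon PDF $f_g$ is normalized by $\langle{\rm tr}\,E_i\,c(\hat\nu)E_i\rangle=2\pi\alpha_sS^2\int d\xi\,\xi f_g(\xi)\,c(\xi S)$. The term $\Omega_1^\dagger G\Omega_1$ then gives
$$F_\lambda^{(2)}=e_Q^2\frac{\alpha_s}{2\pi}\,x\int\frac{d\xi}\xi\,f_g(\xi)\,\hat F_\lambda ,\tag{25}$$
where
$$\begin{aligned}
\hat F_L&=4y\bar y\,v-8y\varrho\,L_v,\\
\hat F_T&=(y^2+\bar y^2+4\varrho\bar y-8\varrho^2)\,L_v-(1-4y\bar y+4\varrho\bar y)\,v .
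\end{aligned}$$
This is the known photon–gluon fusion result [22], including its normalization.

**Color structure.** The operators in Eq. (8) must satisfy the algebra (1), which tests the weights of the left and right color actions. For example, at second order
$$[\pi_1^L,\pi_2^L]=iz^2(B^L-B^R)+i(\bar z^2+2w)B^L+iz^2B^R=iB^L .$$
In the same way $[\pi_1^L,\pi_2^R]=0$, and the commutator of $[\varepsilon,\cdot\,]$ with $\pi_a^L$ is $iE_a^L$ at leading order.

**Lorentz invariance.** The combination $2F_T-F_L$ is proportional to the trace of the hadronic tensor. Its invariance is not manifest in our calculation, and it ties all five channels together.

Take an abelian plane wave of momentum $l$ and frequency $\nu$, which shifts $\pi_a$ by $a_a$, and put $\zeta=l^+/q^+$. Up to a common phase,
$$E_a=\nu a_a,\qquad B=l\times a,\qquad K_i=\zeta a_i-l_ia_3 .$$
We use units with $\nu=1$.

First let the wave be on shell, $\zeta=l_\perp^2$, with $a_3=a\cdot l=0$. The trace may then depend on $l$ only through $2q\cdot l=\nu-\zeta Q^2$, which fixes its twist-four part in terms of Eq. (25). After the endpoint terms are integrated by parts, the difference between Eq. (17) and this required value is proportional to
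$$\int dz\;\partial_z\Big\{\delta\Big[u\Big(\frac{\bar y-2}w+2\bar y\Big)+u^2\Big(\frac{2y}w-2-4\bar y\Big)+4u^3\Big]\Big\},\qquad u=\bar y-\frac{m^2}w .$$
This vanishes, because $u=0$ at both ends.

Next let $\zeta=0$ and $a_3\neq0$. The trace must be built from $(F_{\mu\nu}q^\nu)^2$ and $F_{\mu\nu}F^{\mu\nu}$. This requires the coefficients of $a_3\,(a\cdot l)$, $a_3^2$ and $a_\perp^2$, weighted by $1$, $4$ and $2y$, to sum to zero. The sum is proportional to
$$\int dz\;\partial_z\Big\{\delta\Big[u\Big(\frac{2y(1-2\bar y)}w-2-4\bar y+8\bar y^2\Big)+4u^2(1-2\bar y)\Big]\Big\}=0 .$$
Together the two conditions involve every term of Eq. (21).

**Small $x$.** As $q^+\to\infty$, a target of finite thickness occupies an interval of order $1/S$ in $\tau$, and only $E_i$ grows like $S$. The term $J[r\cdot E]$ then exponentiates into Wilson lines, and we recover the dipole formula [23].

Write the angle-averaged dipole cross section as $s_2r^2-s_4r^4+\dots$. The twist-four term is proportional to $\sum({\cal N}^2/w)\int du\,u^n\beta'^2$. With $\omega=m^2+wQ^2$, and omitting a common constant,
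$$F_L^{(4)}\propto-s_4Q^2\int dz\,\frac{16\,Q^2w^2}{15\,\omega^3},\qquad
F_T^{(4)}\propto-s_4Q^2\int dz\,\Big(\frac{2c_2}{5\,\omega^2}+\frac{4m^2}{15\,\omega^3}\Big).\tag{26}$$
These are the $r^4$ moments of the standard massive photon wave functions, on which Ref. [15] is based.

## 7. The SACOT Prescription at Twist Four

Consider $Q^2\gg m^2$ at fixed $x$, with smooth correlators. Measure $u$, $\nu$ and $\mu\equiv m^2/w$ in units of $Q^2$. The expressions $T_{a,b,c}$ are then polynomials in $z$, and the cut requires $\mu\le(1-x)/x$.

The weight ${\cal N}^2/w$ behaves as $1/w$ for longitudinal photons and as $1/w^2$ for transverse ones. Near either endpoint, $|dz|/w^2=(Q^2/m^2)\,|d\mu|$. It follows that
$$F_T^{(4)}=e_Q^2\,x\,c_{\rm int}(x)+{\cal O}\Big(\frac{\Lambda^2}{Q^2}\ln\frac{Q^2}{m^2}\Big),\qquad F_L^{(4)}={\cal O}\Big(\frac{\Lambda^2}{Q^2}\ln\frac{Q^2}{m^2}\Big).\tag{27}$$
The function $c_{\rm int}$ is of order $\Lambda^2/m^2$ and independent of $Q$. It is the intrinsic part of the quark plus antiquark PDF, as anticipated in Refs. [3,10].

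Existing schemes describe the $Q$ dependence of this contribution by convoluting $c_{\rm int}$ with a coefficient for incoming heavy quarks. We can now test whether any such coefficient is correct.

> *For large $Q^2/m^2$, there is no kernel $H(y,m^2/Q^2)$ such that*
> $$F_L^{(4)}(x,Q)=e_Q^2\,x\int\frac{dy}y\,H(y,m^2/Q^2)\,c_{\rm int}(x/y)\tag{28}$$
> *holds for every gluon background. The kernel may be any finite measure in $y$, so delta functions and rescalings are allowed.*

To prove this, we determine ${\cal H}=\int dy\,H$ from two different backgrounds, with $x=Q^2/S$.

First take an abelian wave $E_3(\tau)$ of frequency $\xi S$, with all other field strengths zero. Then $F_\lambda^{(4)}\propto x\,{\cal C}_\lambda$, evaluated at $y=x/\xi$. We integrate Eq. (28) with $dx/x$ and use Eq. (24):
$${\cal H}=\frac{\int dy\;{\cal C}_L}{\int dy\;4y^2\bar y^2/m^2}=\frac{m^2}{Q^2}\Big[4\ln\frac{Q^2}{m^2}+{\cal O}(1)\Big].\tag{29}$$

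Next take a smooth pulse $A^-(x^+,x_\perp)$ with $s_4\ne0$, and let $x\to0$. Both structure functions tend to the constants in Eq. (26). This remains true as $Q\to\infty$, since the integrals are dominated by $\Delta\sim Q^2\ll S$. Equation (28) therefore gives
$${\cal H}=\frac{F_L^{(4)}(0,Q)}{F_T^{(4)}(0,\infty)}=\frac{m^2}{Q^2}\Big[2\ln\frac{Q^2}{m^2}-3+\dots\Big].\tag{30}$$
Equations (29) and (30) are incompatible, which proves the statement.

For comparison, the Born terms give $F_L/F_T=4m^2/Q^2$ in ACOT and zero in SACOT. Both miss the logarithm. Keeping the mass of the incoming quark therefore does not yield the true mass correction. This confirms by calculation the power counting argument of Ref. [10].

The remedy is to apply the usual ACOT subtraction at the next twist.

> *Twist-four SACOT prescription.* Add $c_{\rm int}$ to the boundary condition for the heavy quark PDF at a scale of order $m$. Evaluate the leading-twist terms with massless incoming heavy quarks, using the Nachtmann variable as in Eq. (25). Then add $F_\lambda^{(4)}$ of Eq. (17), and subtract the heavy quark Born term evaluated with the unevolved $c_{\rm int}$.

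For $Q\sim m$, the two Born terms containing $c_{\rm int}$ cancel up to higher orders in $\alpha_s$. What remains is the exact one-loop twist-four term, with the correct pair threshold.

For $Q\gg m$, Eq. (27) shows that the added and subtracted terms cancel up to $(\Lambda^2/Q^2)\ln(Q^2/m^2)$. The leading logarithms that multiply $\Lambda^2/m^2$ are then resummed by the evolution of the PDF.

The same construction applies to ACOT with its own Born term. Because the Born coefficient cancels at lowest order, the two completed schemes agree there even when intrinsic heavy quarks are present.

## 8. Conclusions and Outlook

We have obtained the first power correction to heavy quark leptoproduction at one loop, with its full dependence on $x$ and $Q^2/m^2$. It cannot be absorbed into a heavy quark PDF, whatever coefficient function is assigned to the incoming quark. Including it reduces the power-suppressed error of SACOT from ${\cal O}(\Lambda^2/m^2)$ to ${\cal O}(\alpha_s\Lambda^2/m^2,\ \Lambda^4/m^4)$, up to logarithms and with the coupling absorbed into the fields as in Eq. (1).

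The correlators are nonperturbative, and we have made no numerical estimate of them. Our operator basis is complete but not minimal, since the equations of motion and the Bianchi identities relate some of its members. Charged currents and hadroproduction are not covered here. Higher twists can be generated from Eqs. (5) and (7) by the same procedure.
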